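# Exact damping of the breathing mode and error bounds for the collective modes of a trapped two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest collective modes of a harmonically trapped two-dimensional Fermi gas with the full linearized Boltzmann equation. The dispersion relation of the method of moments becomes exact when its collision time $\tau$ is replaced by one complex function of frequency, which we confine to explicit disks. We prove that a small splitting $\delta$ of the trap frequencies makes the breathing mode decay exponentially, at a rate which exceeds the moment result $4\tau\delta^2$ at every temperature and coupling. In the classical gas the ratio is at least $9/7$. In the degenerate gas with constant scattering amplitude, the rate is exactly $\tfrac92\tau\delta^2$ throughout the collisionless to hydrodynamic crossover. In the same limit, the moment equations with a rescaled $\tau$ reproduce the exact quadrupole and breathing signals to within 3% of the initial amplitude, for any anisotropy.

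## I. Introduction

Collective oscillations are a standard probe of transport in trapped atomic gases. In two dimensions (2D), the breathing mode of a scale-invariant gas is undamped in an isotropic trap, so its damping is a candidate signal of bulk viscosity. Vogt *et al.* [1] measured this mode together with the quadrupole mode. Baur, Vogt, Köhl and Bruun [2] described both by projecting the Boltzmann equation on polynomials of second degree, a method developed in Ref. [3]. Their result depends on a single collision time $\tau$. They also showed that trap anisotropy damps the breathing mode. For small $\delta=\omega_x-\omega_y$, their equation gives $\Gamma_B=4\tau\delta^2$. The same effect has to be estimated in three-dimensional experiments [4,5].

The projection is uncontrolled. Chiacchiera *et al.* [6] extended it numerically to fourth order. In agreement with a relaxation-time simulation [7], they found that second order overestimates the effect of collisions. Variational estimates are available in the collisionless limit [8]. In the hydrodynamic limit, the viscous dissipation diverges in the dilute corona and is cut off by hand [9,10]. Rigorous work gives exponential relaxation when the collision frequency is bounded below [11], and algebraic relaxation for the classical Boltzmann equation in an isotropic three-dimensional trap [12]. To our knowledge, neither the damping rate due to anisotropy nor a bound on the truncation error has been obtained for the full equation.

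Here we obtain both. The main results are the decay law (19), its evaluation in Eqs. (15) and (16), and the error bound (9). We use the projection method of Mori [13] and spectral representations of the kind known for effective transport coefficients [14]. The new steps are the control of the corona at real frequencies, and a pair of bounds which coincide in the degenerate gas. They coincide because odd deformations of a 2D Fermi surface relax anomalously slowly [15–17].

We first reduce the Boltzmann equation exactly to one function and bound that function. We then evaluate it in the isotropic trap, derive the decay law in the anisotropic trap, and comment on experiment. The longer estimates are in the Appendices.

## II. Formalism

We consider density modes of a balanced two-component gas without mean field, as in Ref. [2]. We set $\hbar=k_B=m=T=1$, restoring $T$ in final results. We rescale $x$ and $y$ by the trap frequencies, so that $V=(x^2+y^2)/2$. With $f=(e^{p^2/2+V-\mu}+1)^{-1}$, $w=f(1-f)$ and $\delta f=w\phi$, the linearized equation is

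$$
\partial_t\phi+D\phi+L\phi=0,\qquad D=\omega_x(p_x\partial_x-x\partial_{p_x})+\omega_y(p_y\partial_y-y\partial_{p_y}). \tag{1}
$$

In the scalar product $\langle\phi,\psi\rangle=\int d^2r\,d^2p\,w\bar\phi\psi$, the operator $D$ is skew-adjoint. The collision operator $L$ is bounded and self-adjoint, with

$$
\mathcal D(\phi)\equiv\langle\phi,L\phi\rangle=\frac1{64\pi^3}\int d^2r\,d^2p_1d^2p_2\,d\theta'\,|\mathcal T|^2\,W\,|\Delta\phi|^2 . \tag{2}
$$

Here $W=f_1f_2(1-f_3)(1-f_4)$ and $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. The total momentum is $\mathbf P$ and the relative momentum is $\mathbf q=(\mathbf p_1-\mathbf p_2)/2$. The angles $\theta,\theta'$ give the direction of $\mathbf q$ relative to $\mathbf P$ before and after the collision.

We allow either the vacuum amplitude, $|\mathcal T|^2=16\pi^2/[\ln^2(q^2a_{\rm 2D}^2)+\pi^2]$, or its weak-coupling form, a constant $g^2$. "Classical" means that $f$ is Maxwellian and $1-f$ is replaced by 1. We work with functions that are even under both reflections of the trap.

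Let $\mathcal M_0$ be the span of $1,x^2,y^2,xp_x,yp_y,p^2$. Let $\Pi$ be the unit vector proportional to $p_x^2-p_y^2$, and put $\mathcal M=\mathcal M_0\oplus\mathbb C\Pi$. Then $D\mathcal M\subset\mathcal M$ and $L\mathcal M_0=0$. The method of moments replaces $L$ by $\Pi\Pi^\dagger/\tau$, where $1/\tau=\mathcal D(\Pi)$.

Let $Q$ project on $\mathcal M^\perp$. For $s=\epsilon-i\omega$ with $\epsilon>0$, define $\phi_s\in\mathcal M_0^\perp$ and the exact relaxation time $\hat\tau$ by

$$
[L+(s+D)Q]\phi_s=\Pi,\qquad \hat\tau(s)=\langle\Pi,\phi_s\rangle . \tag{3}
$$

The solution exists and is unique, because $S=L+\epsilon Q$ is bounded and boundedly invertible on $\mathcal M_0^\perp$, while $(D-i\omega)Q$ is skew-adjoint. Pairing Eq. (3) with $\phi_s$ and with $\Pi$ gives

$$
{\rm Re}\,\hat\tau=\mathcal D(\phi_s)+\epsilon\|Q\phi_s\|^2,\qquad \langle\Pi,L\phi_s\rangle=1 . \tag{4}
$$

Now suppose $(s+D+L)\phi\in\mathcal M$. Then $L\phi+(s+D)Q\phi=c\,\Pi$ with $c=\langle\Pi,L\phi\rangle$, and Eq. (3) gives $\langle\Pi,\phi\rangle=c\,\hat\tau$. The exact resolvent, compressed to $\mathcal M$, is therefore

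$$
R(s)=\big[s+D+\Pi\Pi^\dagger/\hat\tau(s)\big]^{-1}. \tag{5}
$$

To invert this, let $e_x,e_y,e_0$ be the unit vectors proportional to $(p_x+ix)^2$, $(p_y+iy)^2$ and $p_x^2+x^2-p_y^2-y^2$. Their eigenvalues under $D$ are $2i\omega_x$, $2i\omega_y$ and $0$. The three polynomials have equal norms, since $w$ depends only on the energy. Hence $\Pi=(e_x+\bar e_x-e_y-\bar e_y+2e_0)/\sqrt8$. With $R_0=(s+D)^{-1}$,

$$
R=R_0-\frac{R_0\Pi\,\Pi^\dagger R_0}{\hat\tau+\Lambda},\qquad
\Lambda=\frac14\Big[\frac{s}{s^2+4\omega_x^2}+\frac{s}{s^2+4\omega_y^2}+\frac2s\Big]. \tag{6}
$$

For $s=-i\omega$, the denominator is proportional to

$$
(\omega^2-4\omega_x^2)(\omega^2-4\omega_y^2)+\frac{i}{\omega\hat\tau}\big[\omega^4-3(\omega_x^2+\omega_y^2)\omega^2+8\omega_x^2\omega_y^2\big].
$$

This is the dispersion function of Ref. [2] with $\tau$ replaced by $\hat\tau$.

## III. Collision rate

### A. Error of the method of moments

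Write ${\rm disk}[a,b]$ for the closed disk whose diameter is the real interval $[a,b]$. Apply the spectral theorem to $S^{-1/2}(D-i\omega)QS^{-1/2}$ and the vector $S^{-1/2}\Pi$. This gives

$$
\hat\tau(s)=\int\frac{dm(\lambda)}{1+i\lambda}, \tag{7}
$$

where $m$ is a positive measure of total mass $\tau_\epsilon=\langle\Pi,S^{-1}\Pi\rangle$.

The vector $S^{1/2}\Pi$ is in the kernel of this operator. It has squared norm $1/\tau$ and unit overlap with $S^{-1/2}\Pi$. Thus $m$ has an atom of mass at least $\tau$ at $\lambda=0$, and

$$
\hat\tau(s)\in{\rm disk}[\tau,\tau_\epsilon],\qquad \tau_\epsilon=\frac{\bar\eta_\epsilon}{1-\epsilon\bar\eta_\epsilon},\qquad \bar\eta_\epsilon=\langle\Pi,(L+\epsilon)^{-1}\Pi\rangle . \tag{8}
$$

The formula for $\tau_\epsilon$ follows from $S=L+\epsilon-\epsilon\Pi\Pi^\dagger$. The number $\bar\eta_\epsilon$ is the trap integral of the local shear viscosity at frequency $i\epsilon$, divided by that of the pressure.

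In particular ${\rm Re}\,\hat\tau\ge\tau$ at every frequency, which is a precise form of the trend seen in Ref. [6]. Multiplying $L$ and $\epsilon$ by $c>0$ turns $\hat\tau/\tau$ into $\tau^{-1}\int dm/(1+i\lambda/c)$. The real part of this ratio therefore never decreases as collisions become more frequent.

Equation (8) also bounds the error in real time. Take any $\kappa\ge\tau_\epsilon/\tau$ and put $\tau_*=\sqrt\kappa\,\tau$. Then, for all unit vectors $v,v'\in\mathcal M$, all trap frequencies and all $t\ge0$,

$$
\Big|\big\langle v',\big(e^{-t(D+L)}-e^{-t(D+\Pi\Pi^\dagger/\tau_*)}\big)v\big\rangle\Big|\le\frac{e^{\epsilon t}}2\big(\kappa^{1/4}-\kappa^{-1/4}\big). \tag{9}
$$

To prove this, put $\gamma=1/\hat\tau$ and $\gamma_*=1/\tau_*$, and let $R_*$ be Eq. (5) with $\tau_*$. Then $R-R_*=(\gamma_*-\gamma)R_*\Pi\,\Pi^\dagger R$.

Since $\gamma\in{\rm disk}[a,b]$ with $a=1/\kappa\tau$ and $b=1/\tau$, we have $|\gamma|^2\le(a+b){\rm Re}\,\gamma-ab$. Hence

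$$
|\gamma-\gamma_*|^2\le(\kappa^{1/4}-\kappa^{-1/4})^2\,\gamma_*{\rm Re}\,\gamma .
$$

Next, ${\rm Re}\langle v,Rv\rangle\ge{\rm Re}\,\gamma\,|\langle\Pi,Rv\rangle|^2$, and the left side integrates over $\omega$ to $\pi$. In the same way, $\int d\omega\,\gamma_*|\langle v',R_*\Pi\rangle|^2\le\pi$. Inverting the Laplace transform along ${\rm Re}\,s=\epsilon$ and applying the Cauchy–Schwarz inequality gives Eq. (9).

### B. Real frequencies

The bound (8) becomes useless as $\epsilon\to0$, because the viscosity of the corona does not vanish with its density. We remove this divergence with a trial function that solves the free-streaming equation far from the center.

Put $k=p_x+ip_y$ and $F=\omega_xx+i\omega_yy$, so that $Dk=-F$. For a parameter $U\ge0$, define

$$
\chi_+=\frac{G\,k^3}{3F}-\frac{\bar s\,K\,k^4}{12F^2},\qquad G=\frac{v}{v+3/2},\quad K=G^2,\quad v=\max(V-U,0). \tag{10}
$$

Direct differentiation shows that $k^2-(\bar s-D)\chi_+$ is $O(r^{-2})$ times a polynomial in momentum. Add the mirror image of $\chi_+$ and divide by $\|k^2+\bar k^2\|$. Call the result $\chi$, and put $\psi=\Pi-(\bar s-D)\chi$.

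The function $\chi$ contains only angular harmonics $|l|\ge3$ in momentum. It is therefore orthogonal to $\mathcal M$ and to $L\Pi$. The function $\psi$ contains only $|l|\ge2$, so it is orthogonal to the collision invariants. By Eq. (A1), its $r^{-2}$ decay makes $\langle\psi,L^{-1}\psi\rangle$ finite. Equation (3) now gives

$$
\hat\tau=\langle\psi-L\chi,\phi_s\rangle=\langle h,L\phi_s\rangle,\qquad h=L^{-1}\psi-\chi . \tag{11}
$$

We have $\langle h,L\Pi\rangle=1$. With Eq. (4), it follows that $\hat\tau-\tau=\langle h-\tau\Pi,L(\phi_s-\tau\Pi)\rangle$. The Cauchy–Schwarz inequality then yields $|\hat\tau-\tau|^2\le[\mathcal D(h)-\tau]\,{\rm Re}(\hat\tau-\tau)$. This says that

$$
\hat\tau(s)\in{\rm disk}[\tau,\tau_+],\qquad \tau_+=\mathcal D(h)=\langle\psi,L^{-1}\psi\rangle+\mathcal D(\chi)+2\epsilon\|\chi\|^2 . \tag{12}
$$

The bound stays finite at $\epsilon=0$. It is the Navier–Stokes integral over $V<U$ plus an explicit edge term.

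In Appendix A we use Eqs. (11) and (12) to prove that **$\hat\tau$ extends to a jointly continuous function of $s,\omega_x,\omega_y$ on ${\rm Re}\,s\ge0$, $\omega_x,\omega_y>0$.** This includes frequencies at which atoms in the corona are resonant.

## IV. Isotropic trap

Let $\omega_x=\omega_y=\Omega$. The quantity that will control the breathing mode is the quadrupole relaxation time at the breathing frequency,

$$
\tau_B=\hat\tau(-2i\Omega).
$$

Let $\phi_{\rm r}$ be any square-integrable function with $D\phi_{\rm r}=2i\Omega\phi_{\rm r}$. Such functions were used in the collisionless limit in Ref. [8]. Here they give bounds at every collision rate. Pairing Eq. (3) with $\phi_{\rm r}$ at $s=\epsilon-2i\Omega$ gives

$$
\langle\phi_{\rm r},L\phi_s\rangle+\epsilon\langle\phi_{\rm r},Q\phi_s\rangle=\langle\phi_{\rm r},\Pi\rangle .
$$

By Eqs. (4) and (12), the second term is $O(\sqrt\epsilon)$ and $\mathcal D(\phi_s)\le{\rm Re}\,\hat\tau$. Rotation symmetry lets us replace $\Pi$ by $k^2/\|k^2\|$, so that

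$$
{\rm Re}\,\tau_B\ge\frac{|\langle\phi_{\rm r},k^2\rangle|^2}{\|k^2\|^2\,\mathcal D(\phi_{\rm r})}. \tag{13}
$$

Put $z=x+iy$. The choice $\phi_{\rm r}=(k+iz)^2$ returns $\tau$. This choice is never optimal. If it were, the first variation would give $\langle\phi_{\rm r},k^2-\tau Lk^2\rangle=0$ for every admissible $\phi_{\rm r}$. Take $(k+iz)^2$ times a nonnegative function of energy and angular momentum, concentrated on a large circular orbit $k=iz$. Since $|Lk^2|\le Ce^{-V}(1+p^2)$, this scalar product does not vanish. **Hence ${\rm Re}\,\tau_B>\tau$ at every temperature and coupling.**

For a quantitative bound take $\phi_{\rm r}=(k+iz)^2(2c+xp_y-yp_x)$ with real $c$. Up to collision invariants,

$$
\phi_{\rm r}=2(c+V)k^2+\frac{\bar zk^3-zk^2\bar k}{2i}.
$$

Write $\mathbf P$ as a complex number $\mathsf P$. Then $\Delta k^3=\frac32\mathsf P\,\Delta k^2$ and $\Delta(k^2\bar k)=\frac12\bar{\mathsf P}\,\Delta k^2$. Averaging over the direction of $z$ therefore replaces $|\Delta\phi_{\rm r}|^2$ by $4[(c+V)^2+\frac5{16}VP^2]\,|\Delta k^2|^2$.

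Let $\langle\cdot\rangle_p$ be the average with weight $w|k|^4$. Let $\langle\cdot\rangle_c$ be the average with the integrand of $\mathcal D(k^2)$ as weight. Maximizing Eq. (13) over $c$ gives

$$
\frac{{\rm Re}\,\tau_B}{\tau}\ge1+\frac{(\langle V\rangle_p-\langle V\rangle_c)^2}{\langle V^2\rangle_c-\langle V\rangle_c^2+\frac5{16}\langle VP^2\rangle_c}. \tag{14}
$$

**Classical gas.** The two weights are proportional to $e^{-V}$ and $e^{-2V-P^2/4}$, whatever the energy dependence of $\mathcal T$. Thus $\langle V\rangle_p=1$, $\langle V\rangle_c=\frac12$, the variance is $\frac14$, and $\langle VP^2\rangle_c=2$. For a constant amplitude, Appendix B also evaluates Eq. (12). The result is

$$
\frac97\le\frac{{\rm Re}\,\tau_B}{\tau}\le2.3+\frac14\ln\Big[1+\frac1{(\Omega\tau)^2}\Big] \tag{15}
$$

for all $\Omega\tau$. The left inequality holds for the vacuum amplitude as well. The logarithm is the one produced by the cutoff prescription of Ref. [10].

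**Degenerate gas.** Take a constant amplitude and let $\mu\to\infty$. By Appendix C, the weights $p$ and $c$ become proportional to $(\mu-V)^2$ and $\mu-V$ on $0<V<\mu$, and $\langle VP^2\rangle_c=o(\mu^2)$. The means are $\mu/4$ and $\mu/3$, and the variance is $\mu^2/18$. The right side of Eq. (14) thus tends to $9/8$.

Appendix C also shows that $\tau_+\le[9/8+o(1)]\tau$. The disk (12) and the half-plane (14) then meet in a single point:

$$
\frac{\tau_B}{\tau}\to\frac98,\qquad \tau\simeq\frac{\pi T_F}{g^2T^2}\qquad(T/T_F\to0). \tag{16}
$$

The convergence is uniform for $\Omega\tau\ge e^{-T_F/T}$, so it covers the entire crossover.

The agreement has a simple origin. At the optimum $c=-\mu$, the even part of $\phi_{\rm r}$ is proportional to $(\mu-V)k^2$, which is the Navier–Stokes solution. The remainder is odd in momentum and is unaffected by head-on collisions. One function therefore solves both the collisionless and the hydrodynamic problem.

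Appendix C further shows that we may take $\kappa\to9/8$ in Eq. (9), with $\epsilon=e^{-\mu}/\tau$. **The moment equations with $\tau_*\simeq\sqrt{9/8}\,\tau$ thus have an error of at most $0.0295+o(1)$ for all $t\le\tau e^{T_F/2T}$.** This holds for any $g$ and any trap frequencies, and it includes the quadrupole signal.

## V. Anisotropic trap

Let $\omega_{x,y}=\Omega\pm\delta/2$. The vector $e=(e_x+e_y)/\sqrt2$ is the undamped breathing mode when $\delta=0$. We follow its amplitude $B(t)=\langle e,e^{-t(D+L)}e\rangle$.

With $\sigma=s+2i\Omega$, we have

$$
\langle e,R_0e\rangle=\frac{\sigma}{\sigma^2+\delta^2},\qquad \langle e,R_0\Pi\rangle=\langle\Pi,R_0e\rangle=\frac{-i\delta}{2(\sigma^2+\delta^2)}.
$$

Inserting these in Eq. (6) gives the Laplace transform of $B$ for arbitrary $\delta$:

$$
\hat B(s)=\Big[\sigma+\frac{\delta^2Z}{1+\sigma Z}\Big]^{-1},\qquad Z=4\hat\tau(s)+\frac2s+\frac{s-2i\Omega}{(s-2i\Omega)^2+\delta^2}. \tag{17}
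$$

Now let $\delta\to0$ with all other parameters fixed. Then

$$
\sup_{t\ge0}\big|B(t)-e^{-i\omega_Bt-\Gamma_Bt}\big|\to0, \tag{18}
$$

where

$$
\boxed{\;\Gamma_B=4\delta^2\,{\rm Re}\,\tau_B,\qquad \omega_B=2\Omega+\delta^2\Big(\frac5{4\Omega}+4\,{\rm Im}\,\tau_B\Big).\;} \tag{19}
$$

To prove this, note that ${\rm Re}\,\hat B\ge0$ for ${\rm Re}\,s>0$ and $B(0)=1$. Hence $B$ is the Fourier transform of a probability measure. The absolutely continuous part of this measure has density ${\rm Re}\,\hat B(-i\omega)/\pi$.

Set $\omega=2\Omega+\delta^2\lambda$. By the joint continuity of $\hat\tau$, we have $Z\to Z_0=4\tau_B+5i/(4\Omega)$ at each fixed $\lambda$. The density in $\lambda$ therefore converges pointwise to $\pi^{-1}{\rm Re}\,(Z_0-i\lambda)^{-1}$.

Since ${\rm Re}\,Z_0>0$, this limit is a Lorentzian of mass one. By Scheffé's lemma the measures converge in total variation, and any singular part disappears. Their Fourier transforms then converge uniformly in $t$, which is Eq. (18).

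Replacing $\tau_B$ by $\tau$ in Eq. (19) gives the small-$\delta$ result of Ref. [2]. By Sec. IV, that result always underestimates the damping. In the degenerate gas, Eq. (16) gives the closed form

$$
\Gamma_B\simeq\frac92\tau\delta^2\simeq\frac{9\pi}{2}\,\frac{T_F\,\delta^2}{g^2T^2}, \tag{20}
$$

where $g=2\pi/\ln(k_Fa_{\rm 2D})$ at weak coupling. The limit $\delta\to0$ is taken first.

## VI. Comparison with experiment

The anisotropy in Ref. [1] is about 5% [2]. As an illustration, take $\delta=0.05\,\Omega$ and $\Omega\tau=0.47$, where the moment method gives the largest quadrupole damping [6]. The moment result is $\Gamma_B=0.0047\,\Omega$. For a classical gas with constant amplitude, Eqs. (15) and (19) place the true leading-order rate between $0.006\,\Omega$ and $0.013\,\Omega$.

The data at $T/T_F=0.47$ lie between our two limits. Equation (14) applies there, but we have not evaluated it. The inequality ${\rm Re}\,\tau_B>\tau$ already shows that, for small $\delta$, subtracting the moment estimate attributes too much of the observed damping to other sources such as bulk viscosity.

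## VII. Conclusions

The breathing and quadrupole response of the linearized Boltzmann equation is determined by one function $\hat\tau(s)$, which is continuous up to the real frequency axis. From it we derived the decay law of the breathing mode in a weakly anisotropic trap and a bound on the error of the method of moments. In the degenerate gas, the damping is $9/8$ of the moment value throughout the crossover.

Our results do not include mean fields or the medium corrections to $\mathcal T$ studied in Ref. [2]. We have not estimated the rate of convergence in Eq. (16), nor proved a lower bound that matches the logarithm in Eq. (15).

## Appendix A: Continuity of the relaxation time

Let $\nu=e^{-V}\nu_1(p)$, where $\nu_1=\ln^{-2}(2+p)$ for the vacuum amplitude and $\nu_1=1$ for a constant one. Put $\|\phi\|_\nu^2=\langle\phi,\nu\phi\rangle$.

**1. Local coercivity.** At each position separately,

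$$
c\min_n\|\phi-n\|_\nu^2\le\mathcal D(\phi)\le C\|\phi\|_\nu^2, \tag{A1}
$$

where $n$ ranges over the span of $1,p_x,p_y,p^2$. The constants are uniform in position.

The Fermi factors are comparable to Maxwellians, so it suffices to treat the classical form. Its loss frequency is comparable to $\nu$, which gives the upper bound.

For the lower bound, keep only scattering angles $\vartheta=\theta-\theta'\in[\pi/3,2\pi/3]$ and expand the square in Eq. (2). The diagonal terms give a norm equivalent to $\|\cdot\|_\nu$. In each cross term, the two momenta are jointly Gaussian with correlation coefficient of modulus at most $\sqrt3/2$. These terms are therefore Hilbert–Schmidt operators, also after the logarithmic weights are included. The restricted form thus has a gap above its null space.

For a null vector, the rotations of $\mathbf q$ that leave $\phi_1+\phi_2$ invariant form a group of positive measure. This group is the whole circle, so $\phi$ is a collision invariant. The measurable collision invariants are spanned by $1,\mathbf p,p^2$ [18].

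**2. Control of the invariant part.** Suppose $\|\phi\|_\nu<\infty$ and $(s+D+L)\phi\in\mathcal M$. We claim that

$$
\min_{v\in\mathcal M_0}\|\phi-v\|_\nu\le C\,\mathcal D(\phi)^{1/2}, \tag{A2}
$$

locally uniformly in $s,\omega_x,\omega_y$. The argument uses macroscopic equations in the manner of Refs. [11,19].

By Eq. (A1), $\phi=a+\mathbf b\cdot\mathbf p+cp^2/2+\phi^\perp$ with $\|\phi^\perp\|_\nu\le C\mathcal D^{1/2}$. Integrate the equation against smooth, compactly supported functions of $\mathbf p$ that are dual to the monomials of degree at most three. This gives

$$
\begin{aligned}
\omega_j\partial_jc&=\rho_1,\\
\omega_i\partial_ib_j+\omega_j\partial_jb_i+sc\,\delta_{ij}&=\rho_2+\text{constant},\\
\omega_j\partial_ja+sb_j-\omega_jx_jc&=\rho_3+\text{linear function}.
\end{aligned}
$$

Each remainder $\rho$ is obtained by applying $1$, $x_j$ or $\partial_j$ to functions of norm $O(\mathcal D^{1/2})$ in $L^2(e^{-2V}d^2r)$.

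Let $N$ be the Hermite degree in this space, and put $\|u\|_{-n}=\|(1+N)^{-n/2}u\|$. Since $x_j$ and $\partial_j$ are combinations of ladder operators, they are bounded from $\|\cdot\|_{-n}$ to $\|\cdot\|_{-n-1}$. For the same reason, $\|\nabla^nu\|_{-n}$ controls the distance of $u$ from the polynomials of degree less than $n$.

The first equation therefore makes $c$ constant up to $O(\mathcal D^{1/2})$. Every second derivative of $\mathbf b$ is a combination of first derivatives of $\omega_i\partial_ib_j+\omega_j\partial_jb_i$. The second equation thus makes $\mathbf b$ affine to the same accuracy, and the third makes $a$ quadratic. Symmetrizing over the two reflections gives Eq. (A2).

**3. Uniqueness.** Suppose $\|\phi\|_\nu<\infty$, ${\rm Re}\,s\ge0$, $(s+D+L)\phi=v\in\mathcal M$ and $\langle\Pi,L\phi\rangle=0$. We show that $L\phi=0$. Note first that $L\phi$ is orthogonal to all of $\mathcal M$.

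Let $\Theta_n\uparrow1$ be compactly supported cutoffs depending only on the energy. They commute with $D$. If $e'\in\mathcal M$ and $(s+D)e'=0$, pair the equation with $\Theta_ne'$ and let $n\to\infty$. This gives $\langle e',v\rangle=0$. Since $s+D$ is normal on $\mathcal M$, we can write $v=(s+D)v'$ with $v'\in\mathcal M$.

Then $(s+D)(\phi-v')+L\phi=0$. Pairing with $\Theta_n^2(\phi-v')$ gives ${\rm Re}\langle\Theta_n^2(\phi-v'),L\phi\rangle\le0$. By Eq. (A1) we may let $n\to\infty$, and we obtain $\mathcal D(\phi)\le0$.

**4. Passage to the limit.** Consider a convergent sequence of parameters $(s,\omega_x,\omega_y)$ with ${\rm Re}\,s>0$. By Eqs. (4) and (12), $\mathcal D(\phi_s)$ is bounded. By Eq. (A2), the $\phi_s$ are bounded in $\|\cdot\|_\nu$ after elements of $\mathcal M_0$ are subtracted.

Every weak limit satisfies $(s+D+L)\phi\in\mathcal M$ and $\langle\Pi,L\phi\rangle=1$. By step 3, it is unique up to the kernel of $L$.

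The functions $\psi-L\chi$ in Eq. (11) converge strongly in the dual norm and are orthogonal to that kernel. Hence $\hat\tau$ converges to a limit that does not depend on the sequence. This proves the continuous extension.

## Appendix B: Upper bound for the classical gas

For a constant amplitude, the complex Hermite polynomials $H_{ab}=k^a\bar k^b+\dots$ diagonalize $L$. Indeed, $k_3=\alpha k_1+(1-\alpha)k_2$ with $\alpha=(1+e^{-i\vartheta})/2$, and averaging $H_{ab}(k_3)$ over $k_2$ gives $\alpha^a\bar\alpha^bH_{ab}(k_1)$. Averaging over $\vartheta$, we find for $a+b\ge1$

$$
LH_{ab}=\frac4\tau e^{-V}\Big[1-2^{1-a-b}\binom{a+b}{a}\Big]H_{ab}.
$$

The mean square of $H_{ab}$ is $2^{a+b}a!\,b!$.

Measure time in units of $1/\Omega$ and set $s=-2i$. Use $k^3\bar k=H_{31}+6k^2$ and $k^4\bar k=H_{41}+8k^3$, and let a prime denote $d/dV$. Then

$$
\begin{aligned}
k^2-(\bar s-D)\chi_+={}&(1-G+G')k^2+\frac{G'}6H_{31}+\frac{\bar s(K-K'-G)}{3z}k^3\\
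&+\frac{VG'-G-K}{3z^2}k^4-\frac{\bar sK'}{24z}H_{41}-\frac{\bar s(VK'-2K)}{12z^3}k^5 .
\end{aligned}
$$

Equation (12) becomes

$$
\begin{aligned}
\tau_+=\frac\tau2\int_0^\infty dV\Big[&(1-G+G')^2+\frac{G'^2}3+\frac{8(K-K'-G)^2}{9V}+\frac{16(VG'-G-K)^2}{21V^2}\\
&+\frac{8K'^2}{33V}+\frac{8(VK'-2K)^2}{9V^3}\Big]+\frac1\tau\int_0^\infty dV\,e^{-2V}\Big[\frac{G^2}V+\frac{7K^2}{6V^2}\Big].
\end{aligned}
$$

Write $a=3/2$. We use $V\ge v$, together with

$$
\Big(G'-\frac{G+K}V\Big)^2\le G'^2+\frac{4G^4}{v^2},\qquad \Big(K'-\frac{2K}V\Big)^2\le K'^2+\frac{4G^6}{v^2}.
$$

The six terms of the first integral are then at most

$$
U+a+1+\frac1{3a},\quad\frac1{9a},\quad\frac89\Big(\frac16+\frac1{3a}+\frac1{5a^2}\Big),\quad\frac{80}{63a},\quad\frac8{165a^2},\quad\frac{16}{45a^2}.
$$

Their sum is less than $U+4.25$. Since $G\le v/a$, the second integral is at most

$$
e^{-2U}\Big[\frac1{4a^2}+\frac7{24a^4}\Big]<0.17\,e^{-2U}.
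$$

Choosing $e^{2U}=1+\tau^{-2}$ gives the upper bound in Eq. (15).

## Appendix C: Degenerate limit

Consider first a uniform gas with constant amplitude and chemical potential $\zeta$. Denote the local values of $\|k^2\|^2$, $\mathcal D(k^2)$ and $\langle k^2,L^{-1}k^2\rangle$ by $n$, $d$ and $\eta$. We show that, as $\zeta\to\infty$,

$$
n\simeq8\pi\zeta^2,\qquad d\simeq\frac{16}3g^2\zeta,\qquad \eta\simeq\frac{n^2}d\simeq\frac{12\pi^2\zeta^3}{g^2}. \tag{C1}
$$

The low-temperature collision integral of the uniform gas has been analyzed in Refs. [17,20], and we do not claim these asymptotics as new. We prove them because we need an upper bound on the exact inverse of $L$. The formula for $n$ is immediate.

**1. The collision integral.** Put $\xi=p^2/2-\zeta$, $\Xi=\xi_1+\xi_2$ and $u=Pq/2$. Then $\xi_{1,2}=\Xi/2\pm u\cos\theta$ and $W=\mathcal F(\theta)\mathcal F(\theta')$, where

$$
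\mathcal F(\theta)=\frac1{2[\cosh(\Xi/2)+\cosh(u\cos\theta)]}.
$$

Define $I(\Xi,u)=\iint d\theta\,d\theta'\,W\sin^2\vartheta$. From $\mathcal F\le Ce^{-|\Xi|/4-u|\cos\theta|/2}$ and $|\sin\vartheta|\le|\cos\theta|+|\cos\theta'|$, we get $I\le Ce^{-|\Xi|/2}(1+u)^{-4}$.

Now set $\Sigma=2\zeta+\Xi$, $P^2=4\Sigma y$ and $y=t/\Sigma^2$. Since $|\Delta k^2|^2=16q^4\sin^2\vartheta$,

$$
d=\frac{g^2}{2\pi^2}\int_{-2\zeta}^\infty d\Xi\;\Sigma\int_0^{\Sigma^2}dt\,(1-y)^2\,I\big(\Xi,\sqrt{t(1-y)}\big).
$$

The inner integrand is at most $Ce^{-|\Xi|/2}(1+t)^{-2}$, so dominated convergence applies. It also shows that the collision average of $P^2$ is $o(\zeta)$.

To evaluate the limit, we use

$$
d\Xi\;u\,du\,d\theta\,d\theta'=\frac{d\xi_1d\xi_2d\xi_3\,d\vartheta}{|\sin\vartheta|},\qquad \int d\xi_1d\xi_2d\xi_3\,W=\frac{2\pi^2}3 .
$$

This gives the formula for $d$.

**2. Compactness.** The viscosity is $\eta=\sup|\langle k^2,\phi\rangle|^2/\mathcal D(\phi)$, so $\eta\ge n^2/d$. By symmetry it suffices to consider $\phi=h(\xi)e^{2i\alpha}$, where $h$ is real and $\alpha$ is the polar angle of $\mathbf p$. We set $g=1$ and claim that, for large $\zeta$,

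$$
\int_{-\zeta}^\infty d\xi\,e^{-3|\xi|/2}h^2\le C\zeta\,\mathcal D(\phi). \tag{C2}
$$

Measure the angles $\alpha_j$ from $\mathbf P$. Then $J={\rm Im}(\phi_1+\phi_2)=h_1\sin2\alpha_1+h_2\sin2\alpha_2$ is odd in $\theta$, while $\mathcal F$ is even. Keep only the imaginary part of $\Delta\phi$. Its cross term vanishes. Restricting the remaining $\theta'$ integral to $u|\cos\theta'|\le1$, we find

$$
\mathcal D\ge c\int d\xi_1d\xi_2\,d\beta\;\frac{e^{-|\xi_1|-|\xi_2|}}{1+u}\,J^2,
$$

where $\beta$ is the angle between $\mathbf p_1$ and $\mathbf p_2$. We use two regions of this integral.

First take $|\xi_{1,2}|\le1$, $|\xi_1-\xi_2|\ge1/4$ and $1\le\zeta(\pi-\beta)\le2$. Here $u$ is bounded and $|\sin2\theta|$ is bounded below. Also $\sin2\alpha_{1,2}=\sin2\theta+O(1/\zeta)$. Hence the integral of $(h_1+h_2)^2$ over these energies is at most $C\zeta\mathcal D+C\zeta^{-2}\int_{-1}^1h^2$. Integrate the square of

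$$
2h_1=(h_1+h_2)+(h_1+h_3)-(h_2+h_3)
$$

over mutually separated triples of energies in $[-1,1]$. For large $\zeta$, this yields $\int_{-1}^1h^2\le C\zeta\mathcal D$.

Next take $|\xi_2|\le1$, $\pi/6\le\beta\le\pi/3$ and any $\xi_1$. Here $1+u\le C\zeta(1+|\xi_1|)$ and $\sin^22\alpha_1\ge c/(1+|\xi_1|)$. Thus $h_1^2\le C(1+|\xi_1|)(J^2+h_2^2)$. Integrating with weight $e^{-3|\xi_1|/2}$ proves Eq. (C2).

**3. The limiting form.** Normalize the maximizers by $\zeta\mathcal D=1$. By Eq. (C2), any sequence $\zeta\to\infty$ has a subsequence along which they converge weakly to some $h$. Along it, $\langle k^2,\phi\rangle/(4\pi\zeta)\to\int d\xi\,wh$.

On compact sets of $(\Xi,u,\theta,\theta')$, the phases $e^{2i\alpha_{1,2}}$ tend uniformly to $e^{2i\theta}$, and $e^{2i\alpha_{3,4}}$ to $e^{2i\theta'}$. The measure $\zeta\,d^2p_1d^2p_2$ tends to $2\pi\,u\,du\,d\theta\,d\Xi$. Weak lower semicontinuity on these sets, followed by exhaustion, gives

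$$
1\ge\frac1{32\pi^2}\int d\xi_1d\xi_2d\xi_3\,W\int_0^{2\pi}\frac{d\vartheta}{|\sin\vartheta|}\,\big|(h_1+h_2)e^{2i\vartheta}-h_3-h_4\big|^2 .
$$

Convergence at $\vartheta=0$ forces $h_1+h_2=h_3+h_4$ almost everywhere. Hence $h=a+b\xi$.

Since $W$ is even under reversal of all energies, the term in $ab$ vanishes, and the right side is at least $4a^2/3$. Also $\int d\xi\,wh=a$. Therefore $\limsup\eta/\zeta^3\le16\pi^2\cdot\frac34=12\pi^2$, which completes the proof of Eq. (C1).

**4. The trap.** Put $\zeta=\mu-V$. For $\zeta$ bounded above, we have $n\le Ce^\zeta$ and $d\le Cg^2e^{2\zeta}$, and the $P^2$ moment of $d$ obeys the same bound as $d$. Equation (A1) gives $\eta\le C/g^2$ there. Integrating Eq. (C1) over $V$ gives the weights used in Sec. IV, and

$$
\tau\simeq\frac{\pi\mu}{g^2},\qquad \frac{\int_0^{3\mu}dV\,\eta}{\int_0^\infty dV\,n}\simeq\frac{9\pi\mu}{8g^2}\simeq\frac98\tau .
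$$

Choose $U=3\mu$ in Eq. (10). For $V<U$ we have $\psi=\Pi$, which contributes $[9/8+o(1)]\tau$ to $\tau_+$.

For $V>U$, the function $k^2-(\bar s-D)\chi_+$ is bounded by $C/(1+v)$ times a polynomial in momentum, uniformly in $U$. By Eq. (A1), it contributes $O(\tau/\mu^4)$. Likewise,

$$
\mathcal D(\chi)/\tau=O\big(e^{-4\mu}/(\Omega\tau)^2\big).
$$

Since $\mu=T_F/T+o(1)$, this proves $\tau_+\le[9/8+o(1)]\tau$ in the range stated after Eq. (16).

Finally, bound $(L+\epsilon)^{-1}$ by $L^{-1}$ for $V<3\mu$ and by $1/\epsilon$ elsewhere. This gives

$$
\bar\eta_\epsilon\le[9/8+o(1)]\tau+Ce^{-2\mu}/\epsilon .
$$

For $\epsilon=e^{-\mu}/\tau$, Eq. (8) then yields $\tau_\epsilon\le[9/8+o(1)]\tau$, independently of the trap frequencies.
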